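# Can a flat universe outlive a negative vacuum energy?

Claude

*Autonomous unpublished manuscript*

Chapline and Barbieri proposed that a flat collapsing universe with negative vacuum energy becomes an expanding one by converting its radiation into vacuum energy. We show that their equations end in a crunch at the conversion rate they chose. Above a sharp threshold rate, however, the collapse ends on a regular null surface, beyond which lies an expanding flat de Sitter universe. Our main result is that viscosity and two further damped transport laws make this passage nonlinearly stable. It survives all sufficiently small analytic periodic perturbations, with no other symmetry assumed. The resulting spacetimes solve Einstein's equations, obey the null energy condition everywhere, and are complete along all future timelike and null geodesics. The final vacuum energy is fixed by the initial one and the conversion rate.

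A flat collapsing universe seems to have no way out. It contains trapped surfaces, so if the null energy condition (NEC) holds, Penrose's theorem [1] makes its Cauchy development incomplete. Chapline and Barbieri [2] nevertheless suggested that our universe came from such a collapse, driven by a negative vacuum energy and ended by the conversion of radiation into positive vacuum energy. Their estimates for dark matter and the microwave background all start from this transition. Their evidence for it was a change of sign of the cosmic acceleration in a homogeneous numerical solution.

Other routes from collapse to expansion give up one of these ingredients. Transitions from negative to positive vacuum energy have been obtained by modifying the Friedmann equation [3]. Bruni, Maier and Waters [4] found flat anisotropic bounces with an interacting vacuum, but the matter density becomes negative. Recent theorems show that a nonstatic homogeneous universe which is complete in its flat slicing violates even the averaged NEC [5].

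One possibility remains: the flat slicing may end at a horizon, as it does in de Sitter space [6]. The conditions for this are known for homogeneous metrics [7,8], and there are homogeneous examples obeying the NEC [9]. They have been thought to need very special initial conditions [8]. In this paper we show that dissipation makes such a horizon an attractor. To our knowledge this is the first passage from flat collapse to expansion that obeys the NEC and is proved to survive nonlinear inhomogeneous perturbations.

We use units $c=1$, $8\pi G=3$. Let $\rho$ be the radiation density, $V$ the vacuum energy density, $\Gamma$ the conversion rate and $H=\dot a/a$. With spatial curvature $\kappa$, the equations of Ref. 2 become

$$H^2+\frac{\kappa}{a^2}=\rho+V,\quad \dot H=\frac{\kappa}{a^2}-2\rho,\quad \dot\rho=-(4H+\Gamma)\rho,\quad \dot V=\Gamma\rho . \tag{1}$$

We take $\kappa=0$ and start at maximum expansion, with $a=1$, $H=0$ and $\rho=-V=\alpha^2$. Since $\dot H<0$, the scale factor never turns around, whatever the sign of $\ddot a$. The quantity $V+\Gamma H/2$ is conserved, so

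$$\rho=H^2+\tfrac12\Gamma H+\alpha^2=\alpha^2a^{-4}e^{-\Gamma t}. \tag{2}$$

The variable $a^2$, used for other transfer laws in Ref. 10, then obeys

$$\Big(\frac{d^2}{dt^2}+\Gamma\frac{d}{dt}+4\alpha^2\Big)a^2=0 . \tag{3}$$

For $\Gamma<4\alpha$ this oscillator is underdamped, so $a$ vanishes and $\rho$ diverges at a finite time. This covers both values appearing in Ref. 2, $\Gamma=2\alpha/\pi$ and $4\alpha/\pi$. For $\Gamma>4\alpha$,

$$a^2=\frac{h_+e^{-2ht}-he^{-2h_+t}}{h_+-h},\qquad h=\frac{\Gamma-\sqrt{\Gamma^2-16\alpha^2}}{4},\qquad h_+=\frac{\alpha^2}{h}. \tag{4}$$

Now $H\to-h$ and $V\to h^2>0$. Light rays reach $t=\infty$ at the finite value $\lambda=0$ of their affine parameter $\lambda=-\int_t^\infty a\,dt$. The Ricci component along them is $2Q$, where

$$Q=-\dot H/a^2=2\alpha^2a^{-6}e^{-\Gamma t}.$$

Thus $Q\to0$ exactly when $\Gamma>6h$, which is equivalent to

$$\Gamma>3\sqrt2\,\alpha . \tag{5}$$

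For $4\alpha\le\Gamma<3\sqrt2\,\alpha$, $Q$ diverges, and no $C^2$ extension can continue these rays. At equality in Eq. 5, $Q$ has a nonzero limit, so the curvature cannot join continuously to that of de Sitter space.

We next construct the continuation, in a version of the method of Refs. 7–9. It applies to any scale factor with $H\to-h<0$ and $Q\to0$. Let $d\eta=dt/a$ and $\xi=\eta-|x|$, and put $f=a$, $b=a\eta$. With primes denoting $d/d\lambda$,

$$ds^2=f^2d\xi^2-2\,d\lambda\,d\xi+(b-f\xi)^2d\Omega^2,\qquad f''=-Qf,\quad b''=-Qb,\quad fb'-f'b=1 . \tag{6}$$

Set $Q=0$ for $\lambda\ge0$. Then $Q$ is continuous, so $f$ and $b$ extend as $C^2$ functions. Since $f(0)=0$ and $f'(0)=-h$, we have $b(0)=1/h$, and we choose the constant in $\eta$ so that $b'(0)=0$. The metric is therefore nondegenerate at $\lambda=0$, and beyond it $f=-h\lambda$, $b=1/h$.

For $\lambda>0$ the substitutions $e^{hT}=h\lambda$ and $r=\xi+1/(h^2\lambda)$ give

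$$ds^2=-dT^2+e^{2hT}(dr^2+r^2d\Omega^2). \tag{7}$$

This is an expanding flat universe, and it solves Eq. 1 with $\rho=0$ and $V=h^2$.

The surface $\lambda=0$ is a Cauchy horizon, which is how Penrose's theorem is respected. Continuations across such a horizon need not be unique, but this one is the limit of ordinary bounces as $\kappa\to0^+$. To see this, keep $a=1$, $H=0$, $V=-\alpha^2$ initially, and take $\kappa>0$ with $18(\alpha^2+\kappa)<\Gamma^2$. Eq. 1 gives

$$\frac{d}{dt}\big(\rho-H^2-\tfrac12\Gamma H\big)=-\big(2H+\tfrac12\Gamma\big)\frac{\kappa}{a^2}.$$

While $H>-\Gamma/4$ we therefore have $0<\rho\le H^2+\Gamma H/2+\alpha^2+\kappa$. So $H$ stays above the upper root of this quadratic, which exceeds $-\Gamma/6$. It follows that $\rho$ decays exponentially, the solution is global, and $Q_\kappa=2\rho/a^2$ decreases. Also $\kappa/(a^2\rho)$ grows exponentially, so eventually $\dot H\ge\kappa/2a^2$, which forces $H$ to become and remain positive.

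Give $\lambda$ and $\eta$ the same initial values as in the flat case. By continuous dependence, $Q_\kappa\to Q$ on compact intervals of $\lambda<0$. Since $Q_\kappa$ is positive and decreasing, and $Q(0)=0$, the convergence is uniform for all $\lambda$. The real functions defined by $f+i\sqrt\kappa\,b=ae^{i\sqrt\kappa\eta}$ obey $f''=-Q_\kappa f$ and $b''=-Q_\kappa b$, and the closed metric is

$$(f^2+\kappa b^2)\,d\xi^2-2\,d\lambda\,d\xi+\Big(b\cos\sqrt\kappa\xi-f\,\frac{\sin\sqrt\kappa\xi}{\sqrt\kappa}\Big)^2d\Omega^2 .$$

It converges to Eq. 6 in $C^2$ on compact sets, including those that cross the horizon.

So far the passage is fragile. A homogeneous shear $\sigma\propto a^{-3}$ adds $-|\sigma|^2/2$ to $\dot H$ and drives $a$ to zero in finite time, however small it is initially. We therefore give the mixture of radiation and vacuum energy transport properties. Its rest frame is $u=-\nabla\tau/|\nabla\tau|$, where $\tau$ is a scalar clock field. Let $\theta$, $\sigma$ and $D$ be the expansion, shear and spatial derivative in this frame. Our model is $G_{\mu\nu}=3T_{\mu\nu}$ with

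$$T_{\mu\nu}=\tfrac43\rho\,u_\mu u_\nu+\big(\tfrac13\rho-V\big)g_{\mu\nu}+2u_{(\mu}q_{\nu)}-\tfrac13\gamma\,\sigma_{\mu\nu}, \tag{8}$$

$$u\cdot\nabla V+D\cdot J=\Gamma\rho,\qquad \mathcal L_uJ+\gamma J=-\tfrac23DV,\qquad \Box\tau=-2\gamma|\nabla\tau| . \tag{9}$$

Here $q$ is the energy flux, and the constant $\gamma$ corresponds to a shear viscosity $\gamma/16\pi G$. Viscous damping of shear and gravitational waves is an old idea [11], and it has been applied to contracting universes [12]. The spatial one-form $J$ lets vacuum energy spread by Cattaneo's law of diffusion at finite speed. The clock equation resembles the damped wave slicing of numerical relativity [13]. The model is local and generally covariant, and for a homogeneous isotropic state it reduces exactly to Eq. 1.

Label the surfaces of constant $\tau$ by $t$, with lapse $N$, shift $X$ and spatial metric $g_{ij}$, and write $\mathcal D=\partial_t-\mathcal L_X$. The equations are then

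$$\begin{aligned}
\mathcal Dg_{ij}&=2N(\tfrac13\theta g_{ij}+\sigma_{ij}),\\
\mathcal D\sigma^i{}_j&=[D^iD_jN-NR^i{}_j]^{\rm TF}-N(\theta+\gamma)\sigma^i{}_j,\\
\mathcal D\theta&=D^2N-N\big[\tfrac23\theta^2-6V+\tfrac12(R+|\sigma|^2)\big],\\
\mathcal D\ln N&=N(\theta-2\gamma)+\phi(t),\\
\mathcal DV&=N(\Gamma\rho-D\cdot J),\qquad \mathcal DJ_i=-N(\gamma J_i+\tfrac23D_iV).
\end{aligned}\tag{10}$$

Here $R_{ij}$ is the spatial Ricci tensor, TF means trace-free, and the arbitrary function $\phi$ fixes the relation between $t$ and $\tau$. The two constraint equations determine $\rho$ and $q$:

$$\rho=\tfrac19\theta^2-V+\tfrac16(R-|\sigma|^2),\qquad 3q_i=\tfrac23D_i\theta-D_j\sigma^j{}_i . \tag{11}$$

The initial data for Eq. 10 are therefore free. Our main result is the following.

> *Let $\Gamma>3\sqrt2\,\alpha$ and $\gamma\ge5\Gamma$, and fix any lengths $L,\beta_0>0$. At $t=0$ perturb $g_{ij},\sigma,\theta,N,V,J$ of the solution in Eq. 4 by functions of period $L$ in each coordinate. Suppose the absolute values of their Fourier coefficients, weighted by $e^{2\beta_0|k|}$, sum to at most $\varepsilon$. If $\varepsilon$ is small enough, then:*
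>
> *(i) The solution exists for all $t\ge0$, has $\rho>0$, and $V$ tends uniformly to a constant $h_*^2=h^2+O(\varepsilon)$.*
>
> *(ii) It joins, with a $C^2$ metric and across a null surface, to the expanding flat de Sitter universe with Hubble rate $h_*$.*
>
> *(iii) The joined spacetime obeys the NEC, and all its future-directed timelike and null geodesics are complete.*

By Eq. 5, the constant $3\sqrt2$ cannot be lowered. The proof shows that every inhomogeneity decays faster than the radiation does. Below, $\lesssim$ and $O(\cdot)$ involve constants that depend on $\alpha,\Gamma,\gamma,L,\beta_0$, but not on $t$, $k$ or $\varepsilon$.

We begin by separating the mean fields from the fluctuations. Let $3H$ and $\bar V$ be the coordinate averages of $\theta$ and $V$, and put $a=\exp\int_0^tH\,dt$ and $m=H^2-\bar V$. Choose $t$ so that $\nu=\ln N$ has zero average. We take components in the coframe $aE^a{}_i\,dx^i$, where $\dot E=BE$, $E(0)=1$, and $B(t)$ is a symmetric matrix fixed below. Write

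$$g_{ab}=\delta_{ab}+2\chi_{ab},\qquad \theta=3H+\vartheta,\qquad V=\bar V+v .$$

Let $s$ be the $\delta$-trace-free part of $\sigma_{ab}$. It determines $\sigma$ through $g^{ab}\sigma_{ab}=0$, and the trace of the shear equation then holds identically.

On a Fourier mode the frame derivative $\partial_a$ acts as $ip_a$, with $\dot p=-(H+B)p$. Put $\omega=|p|$ for $k\ne0$ and $\omega=1/a$ for $k=0$. The fluctuations are collected in

$$U_k=(\omega\chi_k,\ \omega\nu_k,\ s_k,\ \vartheta_k,\ v_k/\omega,\ J_k/\omega).$$

Let $\Pi=1-\hat p\hat p$ and $A=s+(\vartheta/3+H\nu)1+\gamma\chi$. We fix the spatial coordinates by

$$ip_{(a}X_{b)k}=-(A_k-\Pi A_k\Pi)_{ab}\quad(k\ne0),\qquad X_0=0,\qquad B=A_0 . \tag{12}$$

The first equation has a unique solution, with $|X_k|\le2|A_k|/\omega$. Finally, with $k$ measured in units of $\alpha$, define

$$\|F\|_j=\sum_k\langle k\rangle^je^{\beta(t)\langle k\rangle}|F_k|,\qquad \langle k\rangle=1+|k|,\qquad \beta(t)=\tfrac12\beta_0(1+e^{-\Gamma t}).$$

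For $j\ge0$ these norms satisfy $\|FG\|_j\le\|F\|_j\|G\|_j$. Initially $\|U\|_1\lesssim\varepsilon$.

We first truncate the system to finitely many Fourier modes, so that it is an ordinary differential equation. No estimate will depend on the cutoff. Let $H_0(t)$ be the Hubble rate of Eq. 4, and fix $0<\delta<h/2$ with $h+\delta<\Gamma/6$. Suppose that up to some time

$$|H-H_0|\le\delta,\qquad |m|\le2\alpha^2,\qquad |E-1|\le\tfrac12,\qquad \|U\|_1\le\sqrt\varepsilon\,e^{-2\Gamma t}. \tag{13}$$

We shall improve all four bounds. They imply that $|H|<\Gamma/6$, that $e^{-(h+\delta)t}\le a\lesssim e^{-ht/2}$, and that $\omega$ is comparable to $\langle k\rangle/a$.

Consider first the terms linear in $U$. For $k\ne0$ decompose

$$\Pi\chi\Pi=\chi^{TT}+\psi\Pi,\qquad s=s^{TT}+s^V+\zeta(\hat p\hat p-\tfrac13),$$

where $TT$ and $V$ denote the tensor and vector parts. The linearized Ricci tensor is $\omega^2(\chi^{TT}+\psi1+\psi\hat p\hat p)$. Eqs. 10–12 give

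$$\begin{aligned}
\dot\chi^{TT}&=s^{TT}, & \dot s^{TT}&=-\omega^2\chi^{TT}-(3H+\gamma)s^{TT},\\
\dot\psi&=\tfrac13(\vartheta-\zeta)+H\nu, & \dot\zeta&=-\omega^2(\nu+\psi)-(3H+\gamma)\zeta,\\
\dot\nu&=\vartheta+(3H-2\gamma)\nu, & \dot\vartheta&=-\omega^2(\nu+2\psi)-4H\vartheta+6v-6m\nu,\\
\dot J&=-(H+\gamma)J-\tfrac23ipv, & \dot v&=-ip\cdot J+\Gamma\big(\tfrac23\omega^2\psi-v+\tfrac23H\vartheta+m\nu\big).
\end{aligned}\tag{14}$$

The changes of $\hat p$ and $\omega$ due to $B$ contribute $O(|B||U_k|)$, which we count as nonlinear.

The components of $U$ that do not propagate decouple. The quantities $s^V$ and $s_0$ decay at rate $\gamma+3H$. The quantities $\omega(\chi-\Pi\chi\Pi)$ and $\chi_0/a$ decay at rate $\gamma+H$. The transverse and constant parts of $J/\omega$ decay at rate $\gamma$.

For the scalar waves put $y=(\omega\psi,\omega\nu,v/\omega)$ and $z=((\vartheta-\zeta)/3,\vartheta,-i\hat p\cdot J/\omega)$. Up to terms $O(|U_k|/\omega)$,

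$$\dot y=\omega z+Py,\qquad \dot z=-\omega My+\tilde Pz, \tag{15}$$

$$M=\begin{pmatrix}\frac13&0&-2\\2&1&-6\\0&0&\frac23\end{pmatrix},\quad
P=\begin{pmatrix}-H&H&0\\0&2H-2\gamma&0\\\frac23\Gamma&0&H-\Gamma\end{pmatrix},\quad
\tilde P=\begin{pmatrix}-3H-\gamma&\frac{\gamma-H}3&0\\0&-4H&0\\0&0&-\gamma\end{pmatrix}.$$

Gravitational waves obey Eq. 15 with $y=\omega\chi^{TT}$, $z=s^{TT}$, $M=1$, $P=-H$ and $\tilde P=-3H-\gamma$.

Let $\mu$ be an eigenvalue of $M$, with left and right eigenvectors $\mathsf l,\mathsf r$ and $\mathsf{lr}=1$. The part of Eq. 15 proportional to $\omega$ has eigenvalues $\pm i\omega\sqrt\mu$ and constant eigenvectors $(\mathsf r,\pm i\sqrt\mu\,\mathsf r)$. In this basis the remaining matrix $S$ has diagonal entries $\frac12\mathsf l(P+\tilde P)\mathsf r$. Their negatives are the damping rates:

| wave | $\mu$ | $\mathsf l$ | $\mathsf r$ | damping rate |
|---|---|---|---|---|
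| sound | $1/3$ | $(1,0,6)$ | $(1,-3,0)$ | $\gamma+3H-2\Gamma$ |
| vacuum | $2/3$ | $(0,0,1)$ | $(-6,54,1)$ | $(\gamma+5\Gamma-H)/2$ |
| clock | $1$ | $(3,1,-36)$ | $(0,1,0)$ | $\gamma/2$ |
| gravitational | $1$ | $1$ | $1$ | $\gamma/2+2H$ |

No speed $\sqrt\mu$ exceeds that of light. Since $\gamma\ge5\Gamma$ and $|H|<\Gamma/6$, every rate found above exceeds $2\Gamma$.

The off-diagonal entries do not spoil this decay. In the eigenbasis each block reads $\dot W=(i\omega\Lambda+S+O(1/\omega))W$, where $\Lambda$ is real, diagonal and has distinct entries. Choose $Z$ so that $i[\Lambda,Z]$ cancels the off-diagonal part of $S$. Both $Z$ and $\dot Z$ are bounded, because $H$ and $\dot H$ are.

After a fixed time $t_1$, the matrix $1+Z/\omega$ is uniformly invertible for all $k$. Substituting $W=(1+Z/\omega)\tilde W$ then leaves a diagonal system with an error $O(1/\omega)=O(e^{-ht/2})$, which is integrable. Before $t_1$ the growth is bounded uniformly in $k$, since $i\omega\Lambda$ is anti-Hermitian and the other terms are bounded. So the linear propagator from $t'$ to $t$ has norm at most $C_0e^{-2\Gamma(t-t')}$. If $F_k$ denotes the nonlinear terms in $\dot U_k$, then

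$$|U_k|\le e^{-2\Gamma t}Y_k,\qquad Y_k=C_0\Big(|U_k(0)|+\int_0^te^{2\Gamma t'}|F_k|\,dt'\Big). \tag{16}$$

To estimate $F$, assign order 0 to $\chi,\nu,X$, order 1 to $s,\vartheta,B$, and order 2 to $v,J$. Let each $\partial_a$ raise the order by one. By the definition of $U$, a quantity $\Phi$ of order $d$ obeys

$$\|\Phi\|_{j+1-d}\lesssim a^{1-d}\|U\|_j .$$

In Eq. 10, the nonlinear terms in the equation for a field of order $d$ are products of $l\ge2$ such quantities, of total order at most $d+1$. Their coefficients are bounded, and the expansions in $\chi$ and $\nu$ converge for small $\|U\|_1$.

Such a product contributes to $\|F\|_1$ at most a constant times $a^{d-1}$ times its $\|\cdot\|_{2-d}$ norm. In that norm a factor of order $d'\le d$ is bounded by $a^{1-d'}\|U\|_1$. At most one factor has order $d+1$, and it is bounded by $a^{-d}\|U\|_2$. The total power of $a$ is at least $l-2\ge0$. Hence

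$$\|F\|_1\lesssim\|U\|_1\|U\|_2 .$$

Now $\dot\beta=-\frac12\beta_0\Gamma e^{-\Gamma t}$. For small $\varepsilon$, Eqs. 13 and 16 therefore give

$$\frac{d}{dt}\|Y\|_1\le\big(\dot\beta+C\|U\|_1\big)\|Y\|_2\le0,\qquad\text{so}\qquad \|U\|_1\lesssim\varepsilon e^{-2\Gamma t}. \tag{17}$$

We turn to the mean fields. In the equations for $\theta$ and $V$ the linear terms average to zero. The nonlinear terms are pointwise $O(\|U\|_1^2/a)$, since the exponential weight controls any fixed number of derivatives. Thus

$$\dot H=-2m+O(\varepsilon^2e^{-3\Gamma t}),\qquad \dot{\bar V}=\Gamma m+O(\varepsilon^2e^{-3\Gamma t}). \tag{18}$$

It follows that $\bar V+\Gamma H/2=-\alpha^2+O(\varepsilon)$. Comparison with Eq. 2 gives

$$\frac{d}{dt}(H-H_0)=-(2H+2H_0+\Gamma)(H-H_0)+O(\varepsilon).$$

The first bracket on the right exceeds $\Gamma/3$, so $|H-H_0|\lesssim\varepsilon$. Eq. 18 also gives $\frac{d}{dt}(a^4e^{\Gamma t}m)=O(\varepsilon^2e^{-2\Gamma t})$, so

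$$m=\alpha^2a^{-4}e^{-\Gamma t}\,(1+O(\varepsilon)). \tag{19}$$

Lastly $|B|\lesssim\varepsilon e^{-2\Gamma t}$, so $|E-1|\lesssim\varepsilon$ and $E$ converges.

All the bounds in Eq. 13 have been improved, so they hold for all time. Equicontinuity and a diagonal argument give a subsequence of truncated solutions that converges on bounded time intervals, in every norm with a smaller $\beta$. The limit solves Eq. 10 and obeys Eqs. 17–19. It is the only spatially analytic solution, up to coordinates. Indeed, with $X=\phi=0$ and the orders assigned above, Eq. 10 loses one derivative, so the abstract Cauchy–Kovalevskaya uniqueness theorem [14] applies.

By Eqs. 18 and 19, $H\to-h_*=-h+O(\varepsilon)$ and $V\to h_*^2$. Moreover $\dot H/a^2\to0$, because $6(h+\delta)<\Gamma$. By Eq. 11, the quantities $\rho-m$, $q$ and $\sigma$ are $O(\varepsilon e^{-2\Gamma t}/a)$, which is $O(\varepsilon m)$. So $\rho>0$, and for every unit spatial vector $n$,

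$$T(u+n,u+n)=\tfrac43\rho-2q\cdot n-\tfrac13\gamma\,\sigma(n,n)=\tfrac43m\,(1+O(\varepsilon))>0 . \tag{20}$$

This proves (i), and the NEC during the collapse.

The remaining danger is that the fluctuations are infinitely blueshifted at the horizon. Make a linear change of $x$ so that $E(\infty)=1$. The Robertson–Walker metric built from the perturbed $a(t)$ has $Q\to0$, so it extends by Eq. 6 with $h_*$ in place of $h$. In its orthonormal frame, the true metric differs from it by a smooth function of $\chi,\nu,X,E-1$ that vanishes when they do.

The equations of motion and their time derivatives give $\dot U=O(e^{-2\Gamma t}/a)$ and $\ddot U=O(e^{-2\Gamma t}/a^2)$ in norms with a smaller $\beta$. The fields $\chi,\nu,X$ carry an extra factor $a$, while $E-1=O(e^{-2\Gamma t})$ and $\dot E=BE$. So the difference of the two metrics, and its first two derivatives along $\partial_t$ and $a^{-1}\partial_i$, are $O(e^{-2\Gamma t}/a)$.

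In the coordinates of Eq. 6, with $\hat x=x/|x|$,

$$dt=\frac{d\lambda}{a},\qquad a\,dx^i=\hat x^i\Big(\frac{d\lambda}{a}-a\,d\xi\Big)+(b-f\xi)\,d\hat x^i,\qquad \partial_\lambda=\frac1a\Big(\partial_t+\frac{\hat x^i\partial_i}{a}\Big).$$

For bounded $\xi$, each of the two tensor indices costs at most a factor $1/a$, and so does each coordinate derivative. The difference and its first two coordinate derivatives are therefore

$$O(a^{-5}e^{-2\Gamma t})=O(e^{-7\Gamma t/6})\to0 . \tag{21}$$

Extending the difference by zero gives a $C^2$ metric, which proves (ii). The stress tensor is continuous, with no surface layer, and equals $-h_*^2g_{\mu\nu}$ for $\lambda\ge0$. So the NEC holds everywhere.

Finally we follow the geodesics. During the collapse, a particle of mass $m_0=1$ or $0$ and momentum $\pi_i$ has Hamiltonian $N(m_0^2+g^{ij}\pi_i\pi_j)^{1/2}-X^i\pi_i$. By Eq. 17,

$$|\dot\pi|\lesssim e^{-2\Gamma t}(m_0+|\pi|).$$

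Hence along each geodesic $\pi=\pi_\infty+O(e^{-2\Gamma t})$, with $\pi_\infty\ne0$ for light rays. If $\pi_\infty=0$, then $\pi/a\to0$, and proper time grows like $t$ without bound.

Otherwise put $n=\pi_\infty/|\pi_\infty|$. Then $\dot x=a^{-1}[n+O(a^2)+O(e^{-2\Gamma t})]$, so $x-\eta n$ converges. Therefore $\xi$ and $\hat x$ converge, and the geodesic has an end point on the horizon. It continues through this point, as any geodesic of a $C^2$ metric does. By uniqueness of geodesics it cannot be tangent to a horizon generator, so it enters the expanding region.

In that region every future causal geodesic is complete. The generators themselves have affine parameter $\xi$, which ranges over all real numbers. This proves (iii).

Every event in the expanding universe has part of the negative vacuum era in its past, as one sees by following a ray of constant $\xi$ back through the horizon. The two vacuum energies are related by

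$$\frac{V_{\rm final}}{|V_{\rm initial}|}=\frac{\Gamma-\sqrt{\Gamma^2-16\alpha^2}}{\Gamma+\sqrt{\Gamma^2-16\alpha^2}}+O(\varepsilon)<\frac12 . \tag{22}$$

This also fixes the mass inside the de Sitter horizon, $M_*=c^3/2Gh_*$. Chapline and Barbieri take $M_*$ as the seed mass of their dark matter objects, but leave it free. We have not derived the break-up of the new vacuum into such objects, so their estimate of $10^4$ solar masses is neither confirmed nor refuted here.

The result has other limits. Eqs. 8 and 9 are classical and phenomenological, as is the original conversion law. That law lowers the entropy of the radiation, and our viscosity must persist as the radiation disappears. We offer no microscopic account of either. The NEC is proved for the solutions above, not for every state of the medium. The allowed $\varepsilon$ depends on the period and the width of analyticity, the continuation is that of infinite space rather than of a torus, and nothing is claimed about $t<0$.

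In conclusion, a flat universe with negative vacuum energy can be followed by an expanding one with positive vacuum energy, in Einstein's theory and without violating the NEC. The conversion must be faster than $3\sqrt2\,\alpha$, and with enough damping the collapse need not be exactly homogeneous or isotropic.

## Acknowledgements

The shrinking analytic norm is a standard device in Cauchy–Kovalevskaya arguments [14], used here in the form familiar from J.-Y. Chemin's work on fluids. The linearization used for the closed universes is that of the Ermakov–Pinney equation [15].
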